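\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gf}{\mathfrak g}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\tf}{\mathfrak t}
\newcommand{\uf}{\mathfrak u}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\nf}{\mathfrak n}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Xtri}{X_{\mathrm{tri}}(\bar r)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

\title[Richardson varieties and the trianguline variety]{Richardson varieties and the tangent spaces of the trianguline variety}
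\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuil, Hellmann and Schraen conjectured a description of the intersection of their local model $X_w$ of the trianguline variety with a cell $V_v$, for $v\preceq w$ in the Weyl group. Mowlavi proved it when $(v,w)$ is a good pair and disproved it for some bad pairs. We compute this intersection as a scheme, for every pair and every split reductive group. The answer is given by the torus-equivariant Chow ring of the open Richardson variety of $(v,w)$. It follows that the conjecture fails for every bad pair, and that the intersection can be reducible or non-reduced. We also obtain an explicit formula for the dimension of the tangent space to the trianguline variety at every generic crystalline point, with no condition on the pair and no regularity condition on the Hodge--Tate weights.
\end{abstract}

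\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected split reductive group over a field $k$ of characteristic $0$, with Borel subgroup $B$, split maximal torus $T\subset B$ and Weyl group $W$. The variety
\[
X=\{(g_1B,g_2B,\psi)\in G/B\times G/B\times\gf \mid \Ad(g_1^{-1})\psi\in\bfr,\ \Ad(g_2^{-1})\psi\in\bfr\}
\]
is the union of cells $V_w$, $w\in W$, defined by the relative position of the two flags. Their closures $X_w$ are the irreducible components of $X$. Let $\kappa\colon X\to\tf$ send a point to the class of $\Ad(g_1^{-1})\psi$ in $\bfr/\uf$. Breuil, Hellmann and Schraen \cite{BHS} showed that the $X_w$ are local models of the trianguline variety $\Xtri$. They bounded its tangent spaces from above, and the bound is attained whenever their Conjecture 2.3.7,
\begin{equation}\label{eqConj}
(X_w\cap V_v)^{\mathrm{red}}=V_v\cap\kappa^{-1}(\tf^{wv^{-1}})\qquad(v\preceq w),
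\end{equation}
holds. Mowlavi \cite[Theorem 4.1]{M} proved \eqref{eqConj} for the pairs that he calls good, and so computed the tangent spaces at the corresponding points (see also \cite{M2}). He also found bad pairs for which \eqref{eqConj} is false. His paper leaves three questions open. Does \eqref{eqConj} fail for all bad pairs? What is the dimension of $X_w\cap V_v$? Is the bound on tangent spaces attained for bad pairs?

We answer these questions by determining the scheme $X_w\cap V_v$ for all pairs. The scheme structure is needed, because the reduced intersection can give the wrong tangent space.

\subsubsection*{An ideal attached to a pair}

Put $S=k[\tf]$. For $v\preceq w$, let $R_{v,w}=BwB/B\cap B^-vB/B$ be the open Richardson variety. Its $T$-equivariant Chow ring with coefficients in $k$ is a quotient of $S$, so
\[
Z_{v,w}=\Spec\big(A_T^*(R_{v,w})\otimes k\big)
\]
is a closed subscheme of $\tf$. Proposition \ref{propSubword} gives its ideal in terms of the subwords of a reduced word for $w$. Its points are described by \emph{chains} from $v$ to $w$, that is, sequences of roots $\gamma=(\gamma_1,\dots,\gamma_j)$ with
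\[
v\prec s_{\gamma_1}v\prec\dots\prec s_{\gamma_j}\cdots s_{\gamma_1}v=w .
\]
Write $\tf^\gamma=\bigcap_i\ker\gamma_i\subseteq\tf^{wv^{-1}}$. Let $d_{wv^{-1}}$ be the codimension of $\tf^{wv^{-1}}$ in $\tf$, and let $r_{v,w}$ be the least codimension of a $\tf^\gamma$. The pair is \emph{good} in the sense of \cite{M} if the roots of some chain all vanish on $\tf^{wv^{-1}}$, or equivalently if $r_{v,w}=d_{wv^{-1}}$. It is \emph{bad} otherwise.

For a permutation $w$, put $[a]=\{1,\dots,a\}$ and $w[a]=\{w(1),\dots,w(a)\}$.

\begin{thm}[Proposition \ref{propChains}, Theorem \ref{thmGLn}]\label{thmIntroZ}
The set underlying $Z_{v,w}$ is the union of the $\tf^\gamma$ over all chains from $v$ to $w$. If $G=\GL_n$, the scheme $Z_{v,w}$ is defined by the conditions
\[
\prod_{i\in w[a]\cap[b]}(z-t_i)\quad\text{divides}\quad\prod_{i\in v[a]\cap[b]}(z-t_i)\qquad(1\le a,b\le n).
\]
\end{thm}

\subsubsection*{The intersection of a component with a cell}

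Our main result is the following.

\begin{thm}[Theorem \ref{thmMain}]\label{thmIntroMain}
For all $v\preceq w$ there is an equality of schemes
\[
X_w\cap V_v=V_v\cap\kappa^{-1}(Z_{v,w}).
\]
\end{thm}

\begin{cor}[Corollary \ref{corConj}]
We have $\dim(X_w\cap V_v)=\dim G-r_{v,w}$. The equality \eqref{eqConj} holds if and only if $(v,w)$ is good, and then $X_w\cap V_v$ is reduced.
\end{cor}

Mowlavi's proof reduces to Levi subgroups and treats one closed point of $\tf$ at a time. To see nilpotents we use a different method. A theorem of Bezrukavnikov and Riche \cite{BR} expresses $\Oc_{X_w}$ as the direct image of a Koszul complex of logarithmic forms on a Bott--Samelson variety. We restrict this complex to a transverse slice, which is contracted by a cocharacter of $T$. An estimate on weights shows that only equations of weight zero survive on $V_v$. A residue computation identifies those equations with the relations in $A_T^*(R_{v,w})$.

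Several of these tools have earlier sources. Computing cohomology from the Koszul complex of a vector field is the idea of Carrell and Lieberman \cite{CL}; see \cite{CKP,HR} for equivariant versions. The estimate on weights in local cohomology is of the kind used by Teleman \cite{Te}. A related use of Bott--Samelson resolutions, for Hodge modules, appears in \cite{BLM}.

\subsubsection*{Tangent spaces}

Let $K$ be a finite extension of $\mathbb Q_p$, and let $x$ be a generic crystalline point of the trianguline variety of an $n$-dimensional mod $p$ representation $\bar r$ of $\mathrm{Gal}(\overline K/K)$. We allow repeated Hodge--Tate weights, for which the local model is due to Wu \cite{Wu}. To $x$ are attached a parabolic subgroup $P=\prod_\tau P_\tau$ of $\prod_\tau\GL_n$, where $\tau$ runs over the $p$-adic embeddings of $K$, and minimal coset representatives $v=(v_\tau)\preceq w=(w_\tau)$ for $W/W_P$; see \S\ref{ssecTri}. Regular weights correspond to $P=B$.

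\begin{thm}[Theorem \ref{thmTri}]\label{thmIntroTri}
Let $e_\tau$ be the rank of the family of linear forms
\[
\sum_{i\in w_\tau[a]\cap[b]}t_i-\sum_{i\in v_\tau[a]\cap[b]}t_i ,
\]
where $(a,b)$ runs over the pairs such that $P_\tau$ preserves the span of the first $a$ basis vectors and the two sums have the same number of terms. Then
\[
\dim T_{\Xtri,x}=\dim\Xtri+\dim T_{\overline{BwP/P},\,vP}-\ell(v)-\sum_\tau e_\tau .
\]
\end{thm}

For $P=B$, the bound of \cite{BHS} is this expression with $d_{wv^{-1}}$ in place of $\sum_\tau e_\tau$. We show in \S\ref{secBad} that it is strict for some bad pairs and attained for others. For $w\in\mathcal S_n$, it is attained for all $v\preceq w$ exactly when $w$ avoids the patterns $[4231]$, $[42513]$, $[35142]$ and $[351624]$.

\subsubsection*{Notation}

Unlike in \cite{M}, intersections and inverse images are scheme-theoretic. Our statements can be checked after extending $k$, so we assume $k$ algebraically closed.

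Gothic letters denote Lie algebras. The Borel subgroup opposite to $B$ is $B^-$, the unipotent radicals are $U$ and $U^-$, and $\Bc=G/B$. We write $\ell$ and $\preceq$ for the length and the Bruhat order, and $w_0$ for the longest element. The letter $P$ denotes a parabolic subgroup containing $B$, and $W^P$ is the set of minimal representatives of $W/W_P$. We omit $P$ from the notation when $P=B$.

Characters of $T$ are viewed as linear forms on $\tf$. For a smooth $T$-variety $M$ we put $A(M)=A_T^*(M)\otimes k$. This is a graded algebra over $A(\mathrm{pt})=S$. We use homotopy invariance, the localisation sequence and the projective bundle formula \cite{EG}. The restriction of $a\in A(M)$ to a fixed point $x$ is written $a(x)\in S$.

We fix a regular dominant cocharacter $\Gm\to T$, and the word \emph{weight} refers to this $\Gm$. It acts on functions by $(zf)(y)=f(z^{-1}y)$. Thus $\uf$ has positive weights and $k[\uf]$ has weights $\le0$.

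\section{An ideal attached to a pair in a Weyl group}\label{secIdeal}

In this section we define and compute $Z_{v,w}$. We work on $G/P$, with $v\preceq w$ in $W^P$.

\subsection{Chow rings of open Richardson varieties}

Put
\[
C_w=BwP/P,\qquad C^v=B^-vP/P,\qquad O_v=vB^-P/P,\qquad U_v=U\cap vU^-v^{-1}.
\]
The cell $C^v$ is the set of $y\in G/P$ with $\lim_{z\to\infty}zy=vP$. The ring $k[C^v]$ has weights $\ge0$, and its weight zero part is $k$. The action map $U_v\times C^v\to O_v$ is an isomorphism. Hence for any $B$-equivariant morphism $m\colon M\to G/P$ there is a $T$-equivariant isomorphism
\begin{equation}\label{eqProduct}
U_v\times m^{-1}(C^v)\xrightarrow{\ \sim\ }m^{-1}(O_v).
\end{equation}
Since $U_v$ and $C_w$ are isomorphic to representations of $T$, the ring $A(C_w\cap C^v)=A(C_w\cap O_v)$ is a quotient of $A(C_w)=S$.

\begin{dfn}
Let $I^P_{v,w}$ be the kernel of $S\to A(C_w\cap C^v)$, and let $Z^P_{v,w}\subseteq\tf$ be the subscheme it defines. Let $e^P_{v,w}$ be the dimension of the degree one part of the homogeneous ideal $I^P_{v,w}$. We use the same notation for any representatives of the cosets $vW_P$ and $wW_P$.
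\end{dfn}

The next lemma is standard; compare \cite[\S3]{Br}.

\begin{lem}\label{lemCells}
Let $M$ be a smooth closed $T$-stable subvariety of a product of partial flag varieties of $G$. Let $N=M$, or let $N=m^{-1}(C^v)$ where $M$ is $B$-stable and $m\colon M\to G/P$ is $B$-equivariant.
\begin{enumerate}
\item $N$ is smooth and $A(M)\to A(N)$ is surjective.
\item $N$ is the disjoint union of $T$-stable cells $N_x$, $x\in N^T$, which can be ordered so that each initial union is open. The cell $N_x$ is $\Gm$-equivariantly isomorphic to the negative weight part of $T_{N,x}$.
\item Let $c(x)$ be the codimension of $N_x$ in $N$. Then $A(N)$ is a free $S$-module with a basis in degrees $c(x)$, $x\in N^T$, and restriction to $N^T$ embeds it in $S^{N^T}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from \eqref{eqProduct}. The set $M^{\Gm}=M^T$ is finite, and $N$ is a union of Bia\l ynicki-Birula cells of $M$ for the limit $z\to\infty$. This gives (2), by \cite{BB}. The classes $[\overline{N_x}]$ generate $A(N)$ by the localisation sequence. Their restrictions to $N^T$ form a triangular matrix whose diagonal entries are products of roots. This gives (3).
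\end{proof}

\begin{lem}\label{lemResolution}
Let $m\colon M\to G/P$ be as in Lemma \ref{lemCells}. Assume that $m$ has image $\overline{C_w}$ and is an isomorphism over $C_w$, and let $x_w$ be the point above $wP$. Then
\[
I^P_{v,w}=\{a(x_w)\mid a\in A(M),\ a(x)=0\text{ for all }x\in M^T\text{ above }vP\}.
\]
\end{lem}

\begin{proof}
By \eqref{eqProduct} and Lemma \ref{lemCells}(3), the condition on $a$ says that $a$ vanishes on $m^{-1}(O_v)$. Equivalently, $a$ comes from the equivariant Chow group of $M\setminus m^{-1}(O_v)$. That group surjects onto the equivariant Chow group of its open subset $C_w\setminus O_v$, whose image in $A(C_w)=S$ is $I^P_{v,w}$. Finally, the restriction $A(M)\to A(C_w)$ is $a\mapsto a(x_w)$.
\end{proof}

\subsection{Subwords and chains}\label{ssecSubwords}

Fix a reduced word $w=s_1\cdots s_l$. Let $\alpha_i$ and $P_i$ be the simple root and the minimal parabolic subgroup attached to $s_i$. Put
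\[
\widehat\Sigma=\{(y_0,\dots,y_l)\in\Bc^{l+1}\mid y_{i-1}\text{ and }y_i\text{ have the same image in }G/P_i\text{ for all }i\}.
\]
The loci $\{y_{i-1}=y_i\}$ are the components of a simple normal crossings divisor $\widehat D$. Imposing $y_0=B$ gives the Bott--Samelson variety $\Sigma$, with divisor $D=\bigcup_iD_i$. Let $m\colon\Sigma\to G/P$ send a point to the image of $y_l$. It satisfies the hypotheses of Lemma \ref{lemResolution}.

For $J\subseteq[l]$ put $D_J=\bigcap_{i\in J}D_i$. The strata $D_J\setminus\bigcup_{i\notin J}D_i$ are isomorphic to representations of $T$. So $A(\Sigma)$ is generated as an $S$-algebra by the classes $\xi_i=[D_i]$, and it surjects onto each $A(D_J)$.

The fixed points of $\Sigma$ are indexed by $\epsilon\in\{0,1\}^l$, with $y_i=s_1^{\epsilon_1}\cdots s_i^{\epsilon_i}B$. Let $\mathrm{Sub}(v)$ be the set of those above $vP$, that is, with $s_1^{\epsilon_1}\cdots s_l^{\epsilon_l}\in vW_P$. Put
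\[
\beta_i(\epsilon)=s_1^{\epsilon_1}\cdots s_{i-1}^{\epsilon_{i-1}}(\alpha_i).
\]
The point $\epsilon$ lies on $D_i$ exactly when $\epsilon_i=0$, and $T$ then acts on the normal line by $-\beta_i(\epsilon)$. Hence $\xi_i(\epsilon)=(\epsilon_i-1)\beta_i(\epsilon)$. Since $x_w=(1,\dots,1)$, Lemma \ref{lemResolution} gives the following formula.

\begin{prop}\label{propSubword}
The ideal $I^P_{v,w}$ consists of the constant terms of the polynomials $f\in S[z_1,\dots,z_l]$ such that $f(\xi_1(\epsilon),\dots,\xi_l(\epsilon))=0$ for all $\epsilon\in\mathrm{Sub}(v)$. Equivalently, with $N=m^{-1}(C^v)$,
\[
S/I^P_{v,w}=A(N)/(\xi_1,\dots,\xi_l).
\]
\end{prop}

In particular $I^P_{v,w}$ is defined over $\mathbb Q$. A linear form $\chi$ belongs to it if and only if there are scalars $c_i$ with $\chi=\sum_{i:\,\epsilon_i=0}c_i\beta_i(\epsilon)$ for all $\epsilon\in\mathrm{Sub}(v)$.

\begin{prop}\label{propChains}
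Let $P=B$. Then $Z_{v,w}$ is a subscheme of $\tf^{wv^{-1}}$, and its underlying set is the union of the $\tf^\gamma$ over all chains $\gamma$ from $v$ to $w$. In particular
\begin{equation}\label{eqIneq}
d_{wv^{-1}}\le e_{v,w}\le r_{v,w}\le\ell(w)-\ell(v).
\end{equation}
\end{prop}

\begin{proof}
For a character $\lambda$, let $\mathcal L_\lambda$ be the equivariant line bundle on $\Bc$ with character $x\lambda$ at $xB$, for $x\in W$. Applying Lemma \ref{lemResolution} to $m^*c_1(\mathcal L_\lambda)-v\lambda$ gives $w\lambda-v\lambda\in I_{v,w}$. These forms define $\tf^{wv^{-1}}$.

Fix a closed point $t\in\tf$ and let $\Psi$ be the set of roots vanishing at $t$. It is stable under its own reflections. Call $\epsilon$ \emph{admissible} if $\beta_i(\epsilon)\in\Psi$ whenever $\epsilon_i=0$. By Proposition \ref{propSubword}, $Z_{v,w}$ is the intersection of $\tf\times\{0\}$ with the union of the graphs of the linear maps $\xi(\epsilon)\colon\tf\to k^l$, $\epsilon\in\mathrm{Sub}(v)$. So $t\in Z_{v,w}$ if and only if $\mathrm{Sub}(v)$ has an admissible element. We must show that this happens if and only if there is a chain from $v$ to $w$ with roots in $\Psi$.

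Suppose that $\epsilon$ is admissible with product $x$, and that $s_\gamma x\prec x$ with $\gamma\in\Psi$. By the strong exchange property there is $j$ with $\epsilon_j=1$ and $\beta_j(\epsilon)=\pm\gamma$. Changing $\epsilon_j$ to $0$ changes the product to $s_\gamma x$ and applies $s_\gamma$ to the $\beta_i$ with $i>j$. The result is again admissible. Starting from $(1,\dots,1)$ and going down a chain with roots in $\Psi$, we obtain an admissible element of $\mathrm{Sub}(v)$.

Conversely, let $\epsilon\in\mathrm{Sub}(v)$ be admissible. Put $v_i=s_1^{\epsilon_1}\cdots s_i^{\epsilon_i}$ and $w_i=s_1\cdots s_i$. We construct by induction a chain from $v_i$ to $w_i$ with roots in $\Psi$. For $\gamma>0$ we have $x\prec s_\gamma x$ if and only if $x^{-1}\gamma>0$. So right multiplication by $s_i$ turns a step of a chain into a step with the same root, unless the step has the form $x\prec xs_i$. Take a chain from $v_{i-1}$ to $w_{i-1}$ with roots in $\Psi$. The root $x\alpha_i$ lies in $\Psi$ either for all members $x$ of the chain or for none.

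If for none, then $\epsilon_i=1$ and no step has the form $x\prec xs_i$, so we multiply the whole chain by $s_i$. If for all, we append the step $w_{i-1}\prec w_i$. This suffices when $\epsilon_i=0$. When $\epsilon_i=1$, let $x\prec xs_i$ be the first step of this form. Multiplying the part before that step by $s_i$ gives a chain from $v_i$ to $xs_i$, and we continue with the part after it.

The first three terms of \eqref{eqIneq} are now compared by the inclusions $\tf^\gamma\subseteq T_{Z_{v,w},0}\subseteq\tf^{wv^{-1}}$. The last inequality holds because a chain has at most $\ell(w)-\ell(v)$ steps.
\end{proof}

\subsection{Explicit equations in type $A$}

We first reduce to maximal parabolic subgroups, for any $G$.

\begin{lem}\label{lemMaximal}
We have $I^P_{v,w}=\sum_QI^Q_{v,w}$, where $Q$ runs over the maximal parabolic subgroups containing $P$.
\end{lem}

\begin{proof}
The open set $O_v$ is the intersection of the inverse images of the open sets $vB^-Q/Q$. The Chow group of a finite union of closed subsets is generated by the Chow groups of these subsets. So $I^P_{v,w}$ is the sum over $Q$ of the kernels of restriction from $C_w$ to the part of $C_w$ above $vB^-Q/Q$. In root subgroup coordinates, $C_w\to BwQ/Q$ is a projection of representations of $T$. By homotopy invariance, the kernel attached to $Q$ is $I^Q_{v,w}$.
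\end{proof}

Let now $G=\GL_n$, with $B$ upper triangular and $S=k[t_1,\dots,t_n]$. For $H\subseteq[n]$, let $k^H\subseteq k^n$ be the coordinate subspace and put $p_H=\prod_{i\in H}(z-t_i)$. Write $P$ as the stabiliser of the subspaces $k^{[a]}$, $a\in\mathcal A$, with $\mathcal A\subseteq[n-1]$. The tableau criterion says that $v\preceq w$ if and only if $|w[a]\cap[b]|\le|v[a]\cap[b]|$ for all $(a,b)\in\mathcal A\times[n]$. Call $(a,b)$ \emph{tight} if equality holds.

\begin{thm}\label{thmGLn}
Let $\Lambda$ be a $k$-algebra. A point $t\in\Lambda^n$ lies in $Z^P_{v,w}(\Lambda)$ if and only if
\begin{equation}\label{eqDivides}
p_{w[a]\cap[b]}\ \text{ divides }\ p_{v[a]\cap[b]}\ \text{ in }\Lambda[z]
\end{equation}
for all $(a,b)\in\mathcal A\times[n]$. The degree one part of $I^P_{v,w}$ is spanned by the forms
\begin{equation}\label{eqTight}
\sum_{i\in w[a]\cap[b]}t_i-\sum_{i\in v[a]\cap[b]}t_i,\qquad(a,b)\text{ tight}.
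\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lemMaximal} we may assume $\mathcal A=\{a\}$, so that $G/P$ is a Grassmannian. Write $w[a]=\{b_1<\dots<b_a\}$ and $H_j=v[a]\cap[b_j]$. Then $|H_j|\ge j$. We apply Lemma \ref{lemResolution} to the Kempf--Laksov resolution \cite{KL}
\[
M=\{F_1\subset\dots\subset F_a\mid\dim F_j=j,\ F_j\subseteq k^{[b_j]}\},\qquad m(F_\bullet)=F_a .
\]
This is a tower of projective bundles, so $A(M)$ is generated over $S$ by the classes $y_j=c_1(F_j/F_{j-1})$. We have $y_j(x_w)=t_{b_j}$.

The fibre $M'$ above $vP$ is defined by $F_j\subseteq k^{H_j}$. It is the tower of the projective bundles $\mathbb P(k^{H_j}/F_{j-1})$. By the projective bundle formula, the $j$-th stage adjoins to the Chow ring a universal root $y_j$ of the polynomial $p_{H_j}/\prod_{i<j}(z-y_i)$. So the ideal of relations among the $y_j$ in $A(M')$ is the ideal expressing that
\[
(z-y_1)\cdots(z-y_j)\ \text{ divides }\ p_{H_j}\qquad(1\le j\le a).
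\]
By Lemma \ref{lemCells}(3) for $M'$, this is also the ideal of polynomials in the $y_j$ vanishing at all fixed points above $vP$. Substituting $y_j=t_{b_j}$ shows that $Z^P_{v,w}$ is defined by \eqref{eqDivides} for $b\in\{b_1,\dots,b_a\}$. For any other $b$, the condition follows from the one for the largest $b_j\le b$, and it is empty if $b<b_1$.

Finally, $p_H$ divides $p_{H'}$ if and only if the coefficient of $u^j$ in
\[
\prod_{i\in H'}(1-t_iu)\Big/\prod_{i\in H}(1-t_iu)
\]
vanishes for all $j>|H'|-|H|$. This coefficient is homogeneous of degree $j$. So the generators of degree one are exactly the forms \eqref{eqTight}.
\end{proof}

\section{Logarithmic Koszul complexes}\label{secKoszul}

Let an algebraic group with Lie algebra $\mathfrak h$ act on a smooth variety $M$, preserving a simple normal crossings divisor $D$. The action defines a section $\theta$ of the pull-back of $T_M(-\log D)$ to $M\times\mathfrak h$. We write $\Kc_{\mathfrak h}(M,D)$ for its Koszul complex, and omit $D$ when it is empty. This is a sheaf of differential graded algebras. It has $\Omega^p_M(\log D)\boxtimes\Oc_{\mathfrak h}$ in degree $-p$, and its differential is contraction with $\theta$. We relate such complexes first to $X_w$ and then to $I^P_{v,w}$.

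\subsection{The structure sheaf of $X_w$}

Let $Y_w\subset\Bc^2$ be the $G$-orbit of $(B,wB)$. The part $V_w$ of $X$ above $Y_w$ is a vector bundle, with fibre $\tf\oplus(\uf\cap\Ad(w)\uf)$ at $(B,wB)$. Its total dimension is $\dim G$. Its closure $X_w$ is given the reduced structure.

Let $\widetilde\gf=\{(gB,\psi)\mid\Ad(g^{-1})\psi\in\bfr\}$, so that $X_w$ is also a closed subvariety of $\widetilde\gf\times\widetilde\gf$. We use the following result.

\begin{thm}[{Bezrukavnikov--Riche \cite[\S2, Theorem 2.2.1]{BR}}]\label{thmBR}
Let $G$ be semisimple and simply connected, and let $w=s_1\cdots s_l$ be a reduced word. Then the convolution of the kernels $\Oc_{X_{s_1}},\dots,\Oc_{X_{s_l}}$ is isomorphic to $\Oc_{X_w}$ in $D^b\mathrm{Coh}(\widetilde\gf\times\widetilde\gf)$.
\end{thm}

By base change and the projection formula, this convolution is the direct image, under the two outer projections, of the structure sheaf of the derived fibre product
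\begin{equation}\label{eqDerived}
X_{s_1}\times^{\mathbf R}_{\widetilde\gf}\cdots\times^{\mathbf R}_{\widetilde\gf}X_{s_l}.
\end{equation}
Let $\mu\colon\widehat\Sigma\times\gf\to\Bc^2\times\gf$ be the map $(y,\psi)\mapsto(y_0,y_l,\psi)$.

\begin{prop}\label{propKoszul}
The unit $\Oc_{\Bc^2\times\gf}\to R\mu_*\Kc_\gf(\widehat\Sigma,\widehat D)$ induces an isomorphism
\[
\Oc_{X_w}\xrightarrow{\ \sim\ }R\mu_*\Kc_\gf(\widehat\Sigma,\widehat D).
\]
\end{prop}

\begin{proof}
Everything is pulled back along the quotient of $\gf$ by its centre, so we may assume $G$ semisimple and simply connected. For a pair $(M,D)$ with an action of $G$, let $\mathbb T_M$ be the total space of $T_M(-\log D)$. Then $\Kc_\gf(M,D)$ is the structure sheaf of the derived zero locus
\[
\mathcal Z(M)=(M\times\gf)\times^{\mathbf R}_{\mathbb T_M}M .
\]
If $\gf$ generates $T_M(-\log D)$, then $\mathcal Z(M)$ is an ordinary vector bundle over $M$. Thus $\mathcal Z(\Bc)=\widetilde\gf$.

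The same applies to $M_i=\Bc\times_{G/P_i}\Bc$, with the diagonal as divisor. Indeed, $G$ is transitive on the diagonal and on its complement $Y_{s_i}$, and $\tf$ acts non-trivially on the normal line at $(B,B)$. So $\mathcal Z(M_i)$ is a vector bundle over $M_i$ extending $V_{s_i}$. It is therefore $X_{s_i}$.

Both projections $M_i\to\Bc$ are smooth and restrict to isomorphisms on the diagonal. Hence both maps $\mathbb T_{M_i}\to\mathbb T_\Bc$ are smooth. Moreover
\[
\widehat\Sigma=M_1\times_\Bc\cdots\times_\Bc M_l,\qquad
\mathbb T_{\widehat\Sigma}=\mathbb T_{M_1}\times_{\mathbb T_\Bc}\cdots\times_{\mathbb T_\Bc}\mathbb T_{M_l}.
\]
For the second equality, note that both bundles are built from $T_\Bc$ by successive extensions with the relative logarithmic tangent bundles of the $M_i\to\Bc$. By smoothness, these fibre products are also derived fibre products. Since derived fibre products commute with one another, $\mathcal Z(\widehat\Sigma)$ is the derived scheme \eqref{eqDerived}.

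Theorem \ref{thmBR} now shows that $R\mu_*\Kc_\gf(\widehat\Sigma,\widehat D)$ is a sheaf of algebras in degree zero which is isomorphic, as a module, to $\Oc_{X_w}$. Its fibres are algebras of dimension at most one, so they are spanned by $1$. By Nakayama's lemma the unit is surjective. Its kernel is the annihilator of the module, which is the ideal of $X_w$.
\end{proof}

\subsection{Cohomology above an opposite cell}

Return to $m\colon\Sigma\to G/P$. Put $N=m^{-1}(C^v)$ and $N_J=N\cap D_J$, and write $N_i$ for $N_{\{i\}}$. By \eqref{eqProduct}, $D$ cuts out a simple normal crossings divisor on $N$, which we still call $D$. Lemma \ref{lemCells} applies to every $N_J$, including $N_\emptyset=N$. A subscript $0$ on a $\Gm$-module denotes its weight zero part.

\begin{lem}\label{lemWeights}
All weights of $H^q(N_J,\Omega^p_{N_J})$ are $\ge0$. The weight zero part vanishes if $p\ne q$. If $p=q$, its dimension is the number of cells of codimension $p$ in $N_J$.
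\end{lem}

\begin{proof}
Let $F$ be the cell of a fixed point $x$, and let $c$ be its codimension. It is closed in an open union $O$ of cells. Write $T_{N_J,x}=T^+\oplus T^-$ according to the sign of the weights, so that $F\cong T^-$ and $\dim T^+=c$. Let $\mathcal N$ be the normal bundle of $F$.

Since $F$ is smooth and affine, $H^q_F(O,\Omega^p)$ vanishes for $q\ne c$. For $q=c$, the filtration by order of pole is exhaustive, with graded pieces
\[
\Gamma(F,\Omega^p|_F\otimes\det\mathcal N\otimes\mathrm{Sym}^j\mathcal N),\qquad j\ge0 .
\]
So $H^c_F(O,\Omega^p)$ has the same character as
\[
k[T^-]\otimes\mathrm{Sym}(T^+)\otimes\det(T^+)\otimes\textstyle\bigwedge^p(T^+\oplus T^-)^* .
\]
All weights here are $\ge0$. Weight zero occurs only for $p=c$, on the line $\det(T^+)\otimes\det(T^+)^*$. Now add the cells one at a time and use the long exact sequences of local cohomology. For fixed $p$, all contributions of weight zero lie in degree $q=p$, so none of them cancel.
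\end{proof}

\begin{prop}\label{propWeightZero}
\leavevmode
\begin{enumerate}
\item All weights of $H^q(N,\Omega^p_N(\log D))$ are $\ge0$.
\item The unit $S\to\mathbb H^0(N\times\tf,\Kc_\tf(N,D))_0$ is surjective, with kernel $I^P_{v,w}$.
\end{enumerate}
\end{prop}

\begin{proof}
Filter the logarithmic forms by their number of poles. The Poincar\'e residue identifies the $j$-th graded piece of $\Omega^p_N(\log D)$ with $\bigoplus_{|J|=j}\Omega^{p-j}_{N_J}$, equivariantly. So (1) follows from Lemma \ref{lemWeights}.

Contraction with $\theta$ preserves this filtration. Up to the signs of the differentials, the $j$-th graded piece of $\Kc_\tf(N,D)$ is $\bigoplus_{|J|=j}\Kc_\tf(N_J)[j]$. Put
\[
\Hc(N_J)=\mathbb H^*(N_J\times\tf,\Kc_\tf(N_J))_0 .
\]
It is the abutment of a spectral sequence with $E_1^{-p,q}=H^q(N_J,\Omega^p)_0\otimes S$. By Lemma \ref{lemWeights}, it is concentrated in cohomological degree zero. In weight zero, the $j$-th graded piece of $\Kc_\tf(N,D)$ therefore has hypercohomology only in degree $-j$. It follows that
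\begin{equation}\label{eqCoker}
\mathbb H^0(N\times\tf,\Kc_\tf(N,D))_0=\Hc(N)\Big/\sum_i\delta_i\Hc(N_i),
\end{equation}
where $\delta_i$ is the connecting map of
\begin{equation}\label{eqResidue}
0\to\Kc_\tf(N)\to\Kc_\tf(N,N_i)\to\Kc_\tf(N_i)[1]\to0 .
\end{equation}

We compute \eqref{eqCoker} by restricting to fixed points. Give $\Omega^p\otimes S_j$ the internal degree $p+j$, which the differential preserves. The spectral sequence and Lemma \ref{lemCells}(3) show that $\Hc(N_J)$ is a free graded $S$-module with the same Hilbert series as $A(N_J)$. Above the regular elements of $\tf$, the section $\theta$ vanishes exactly at the points of $N_J^T$. It does so transversally, because the characters of the tangent spaces are roots. So the restriction $\Hc(N_J)\to S^{N_J^T}$ is a morphism of graded algebras which becomes an isomorphism once the roots are inverted. By freeness it is injective. We view both $\Hc(N_J)$ and $A(N_J)$ as subalgebras of $S^{N_J^T}$.

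We claim that, for $a\in\Hc(N_i)$ and $x\in N^T$,
\begin{equation}\label{eqGysin}
(\delta_ia)(x)=\begin{cases}\pm\,\xi_i(x)\,a(x)&\text{if }x\in N_i,\\0&\text{if }x\notin N_i,\end{cases}
\end{equation}
with a sign independent of $x$. If $x\notin N_i$, evaluation at $x$ extends from $\Kc_\tf(N)$ to $\Kc_\tf(N,N_i)$, so it kills the image of $\delta_i$. Suppose $x\in N_i$, and let $f$ be a local equation of $N_i$. The value of $\theta(f)/f$ at $x$ is the normal character $\xi_i(x)$, up to a sign fixed by the convention for $\theta$. Take the value at $x$ in degree $0$ and the residue at $x$ in degree $-1$. This maps \eqref{eqResidue} to the exact sequence of complexes
\[
0\to S\to\big[S\xrightarrow{\ \pm\xi_i(x)\ }S\big]\to S[1]\to0 .
\]
The map commutes with the differentials because $\theta$ vanishes at $x$ as an ordinary vector field. Comparing connecting maps proves \eqref{eqGysin}.

In particular $\xi_i=\pm\delta_i(1)$ lies in $\Hc(N)$, and its restriction lies in each $\Hc(N_J)$. These classes generate $A(N_J)$, by \S\ref{ssecSubwords} and Lemma \ref{lemCells}(1). So $A(N_J)\subseteq\Hc(N_J)$, and the Hilbert series force equality. Since $A(N)\to A(N_i)$ is surjective, \eqref{eqGysin} gives $\delta_i\Hc(N_i)=\xi_iA(N)$. Thus \eqref{eqCoker} is $A(N)/(\xi_1,\dots,\xi_l)$, and (2) follows from Proposition \ref{propSubword}.
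\end{proof}

\section{The case of an arbitrary pair}\label{secMain}

In this section $P=B$.

\begin{thm}\label{thmMain}
For all $v\preceq w$ in $W$, we have $X_w\cap V_v=V_v\cap\kappa^{-1}(Z_{v,w})$ as schemes.
\end{thm}

\subsection{Proof of Theorem \ref{thmMain}}

Put $c_0=(B,vB)$ and $\uf'=\uf\cap\Ad(v)\uf$. Let $F\subseteq\tf\oplus\uf'$ be the scheme-theoretic fibre of $X_w$ above $c_0$. Both sides of the theorem are $G$-stable closed subschemes of the bundle $V_v$ over the orbit $Y_v$. It therefore suffices to compare their fibres at $c_0$, that is, to prove
\begin{equation}\label{eqFibre}
F=Z_{v,w}\times\uf' .
\end{equation}
Step 1 restricts Proposition \ref{propKoszul} to a slice through $c_0$. Step 2 shows that $F=(F\cap\tf)\times\uf'$, and Step 3 computes $F\cap\tf$.

\subsubsection*{Step 1}

Put $C=\{B\}\times C^v$ and $\Gamma=U^-\times U_v$. The map $(u^-,u,c)\mapsto u^-uc$ identifies $\Gamma\times C$ with an open subset of $\Bc^2$. Through the action of $G$, the part of $\widehat\Sigma\times\gf$ above this open set is identified with $\Gamma\times N\times\gf$. In the same way, the corresponding part of $X_w$ is $\Gamma\times X_C$, where $X_C=X_w\cap(C\times\gf)$. The complex $\Kc_\gf(\widehat\Sigma,\widehat D)$ is $G$-equivariant, so above the open set it is pulled back from $N\times\gf$. By faithfully flat base change, Proposition \ref{propKoszul} identifies $\Oc_{X_C}$ with the derived direct image of $\Kc_\gf(\widehat\Sigma,\widehat D)|_{N\times\gf}$.

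Put $\nf=\uf^-\oplus\uf_v$. The product decomposition gives a $T$-equivariant splitting
\[
T_{\widehat\Sigma}(-\log\widehat D)|_N=(\nf\otimes\Oc_N)\oplus T_N(-\log D).
\]
Write $\theta=(\nu,\theta')$ accordingly. The component $\nu$ is pulled back from the map $C\times\gf\to\nf$ which takes the component normal to $C$ of the vector field attached to $\psi$. This map is linear in $\psi$ and is the identity on $\nf$. Its kernel is thus a vector subbundle $\Ec\subseteq C\times\gf$. It contains $X_C$ and $C\times\tf$, and its fibre at $c_0$ is $\tf\oplus\uf'$.

The Koszul complex of $\nu$ resolves the structure sheaf of $N\times_C\Ec$. So $\Kc_\gf(\widehat\Sigma,\widehat D)|_{N\times\gf}$ is quasi-isomorphic to the Koszul complex $\Kc'$ of $\theta'$ on $N\times_C\Ec$. Let $\Lambda=k[\Ec]$, and let $\mathfrak a\subset\Lambda$ be the ideal of $X_C$. We have shown that the unit induces a $T$-equivariant isomorphism
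\[
\Lambda/\mathfrak a\xrightarrow{\ \sim\ }R\Gamma(N\times_C\Ec,\Kc').
\]

Let $\Ec'\subseteq\Ec$ be a $T$-stable subbundle. Compute the right-hand side by the \v Cech complex of a finite $T$-stable affine cover of $N$. Its terms have the form $Q\otimes_{k[C]}\Lambda$ with $Q$ a $k[C]$-module. They are acyclic for $-\otimes_\Lambda k[\Ec']$, because $\Lambda$ and $k[\Ec']$ are flat over $k[C]$. This gives $T$-equivariant isomorphisms
\begin{equation}\label{eqTor}
\Tor_j^\Lambda(\Lambda/\mathfrak a,k[\Ec'])\cong\mathbb H^{-j}(N\times_C\Ec',\Kc'|_{N\times_C\Ec'}).
\end{equation}

\subsubsection*{Step 2}

Take for $\Ec'$ the zero section. There the differential of $\Kc'$ vanishes, so \eqref{eqTor} gives
\[
\Tor_1^\Lambda(\Lambda/\mathfrak a,k[C])\cong\bigoplus_pH^{p-1}(N,\Omega_N^p(\log D)).
\]
By Proposition \ref{propWeightZero}(1), this module has weights $\ge0$. Let $\Lambda_+$ be the ideal of the zero section. The exact sequence
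\[
0\to\Tor_1^\Lambda(\Lambda/\mathfrak a,k[C])\to\mathfrak a/\Lambda_+\mathfrak a\to k[C]
\]
shows that $\mathfrak a/\Lambda_+\mathfrak a$ has weights $\ge0$. The ideal $\mathfrak a$ is homogeneous for the scaling of $\psi$. By the graded Nakayama lemma, it is generated by weight vectors of weights $\ge0$.

Their restrictions to the fibre at $c_0$ generate the ideal of $F$ in $S\otimes k[\uf']$. This ring has weights $\le0$, and its weight zero part is $S$. Hence the generators of positive weight restrict to zero, and the others restrict to elements of $S$. This proves $F=(F\cap\tf)\times\uf'$.

\subsubsection*{Step 3}

Take $\Ec'=C\times\tf$. There $\Kc'$ restricts to $\Kc_\tf(N,D)$. By \eqref{eqTor} with $j=0$, the image $\mathfrak a'$ of $\mathfrak a$ in $k[C]\otimes S$ is the kernel of the unit
\[
k[C]\otimes S\to\mathbb H^0(N\times\tf,\Kc_\tf(N,D)).
\]
Evaluation at $c_0$ is the projection of $k[C]\otimes S$ onto its weight zero part $S$. So the ideal of $F\cap\tf$ is the weight zero part of $\mathfrak a'$. It equals $I_{v,w}$ by Proposition \ref{propWeightZero}(2). This proves \eqref{eqFibre} and the theorem. \qed

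\subsection{The conjecture of Breuil, Hellmann and Schraen}

\begin{cor}\label{corConj}
The irreducible components of $X_w\cap V_v$ are the varieties $V_v\cap\kappa^{-1}(\tf^\gamma)$, where $\tf^\gamma$ is maximal among the subspaces attached to chains from $v$ to $w$. Hence
\[
\dim(X_w\cap V_v)=\dim G-r_{v,w}.
\]
The equality \eqref{eqConj} holds if and only if $(v,w)$ is good, and in that case $X_w\cap V_v$ is reduced.
\end{cor}

\begin{proof}
The map $\kappa$ is linear and surjective on each fibre of $V_v\to Y_v$. So the inverse image in $V_v$ of a subspace of $\tf$ is a subbundle of the same codimension. The first two assertions follow from Theorem \ref{thmMain} and Proposition \ref{propChains}.

If the pair is bad, the two sides of \eqref{eqConj} differ in dimension by $r_{v,w}-d_{wv^{-1}}>0$. If it is good, then $\tf^{wv^{-1}}=\tf^\gamma\subseteq Z_{v,w}\subseteq\tf^{wv^{-1}}$ for some chain $\gamma$. So $Z_{v,w}=\tf^{wv^{-1}}$ as schemes.
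\end{proof}

\section{Application to tangent spaces}\label{secTangent}

\subsection{The local models}

Let $P$ be arbitrary again, and let $v\preceq w$ in $W^P$. Let $Y_{P,w}$ be the $G$-orbit of $(B,wP)$ in $\Bc\times G/P$. Put
\[
V_{P,w}=\{(g_1B,g_2P,\psi)\in Y_{P,w}\times\gf\mid\Ad(g_1^{-1})\psi\in\bfr,\ \Ad(g_2^{-1})\psi\in\pfr\},
\]
and let $X_{P,w}$ be its reduced closure in $\Bc\times G/P\times\gf$. It has dimension $\dim G$, and the projection $\Bc\to G/P$ maps $X_w$ to $X_{P,w}$. For $P\ne B$ we do not determine the fibres of $X_{P,w}$ as schemes, but we do determine their tangent spaces at $\psi=0$.

\begin{thm}\label{thmTangent}
Let $x=(c,0)$ with $c$ a closed point of $Y_{P,v}$. Then
\[
\dim T_{X_{P,w},x}=\dim G+\dim T_{\overline{C_w},vP}-\ell(v)-e^P_{v,w}.
\]
\end{thm}

\begin{proof}
We may assume $c=(B,vP)$. Let $F$ be the fibre of $X_{P,w}$ above $c$. The inclusions $\overline{Y_{P,w}}\times\{0\}\subseteq X_{P,w}\subseteq\overline{Y_{P,w}}\times\gf$ give
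\[
T_{X_{P,w},x}=T_{\overline{Y_{P,w}},c}\oplus T_{F,0}.
\]
The first summand has dimension $\ell(w_0)+\dim T_{\overline{C_w},vP}$.

Since $v\in W^P$, we have $F\subseteq\bfr\cap\Ad(v)\pfr=\tf\oplus\uf'$, where $\uf'=\uf\cap\Ad(v)\uf$ has dimension $\ell(w_0)-\ell(v)$. By \eqref{eqFibre} and the map $X_w\to X_{P,w}$, the fibre $F$ contains $\uf'$. Hence $T_{F,0}=T_{F\cap\tf,0}\oplus\uf'$. Let $I'\subset S$ be the homogeneous ideal of $F\cap\tf$. It remains to show that $I'$ and $I^P_{v,w}$ agree in degree one. For $P=B$ this is part of \eqref{eqFibre}. In general we prove two inclusions.

First, $I'\subseteq I^P_{v,w}$. Put $C=\{B\}\times C^v$ and $O=U^-U_vC$, an affine open subset of $\Bc\times G/P$. An element $g\in I'$ is the restriction to $\{c\}\times\tf$ of a function $\tilde g$ on $O\times\gf$ vanishing on $X_{P,w}$. The pull-back of $\tilde g$ vanishes on $X_w$. By Proposition \ref{propKoszul}, $\tilde g$ has image zero in the hypercohomology of $\Kc_\gf(\widehat\Sigma,\widehat D)$ over the inverse image of $O\times\gf$. As $N$ is $T$-stable, restriction of forms maps this complex to $\Kc_\tf(N,D)$. So $\tilde g|_{C\times\tf}$ has image zero in $\mathbb H^0(N\times\tf,\Kc_\tf(N,D))$. The weight zero component of $\tilde g|_{C\times\tf}$ is $g$. Proposition \ref{propWeightZero}(2) gives $g\in I^P_{v,w}$.

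Second, $I'$ contains the degree one part of $I^P_{v,w}$. On a smooth variety $A_T^1$ is the equivariant Picard group. So this degree one part is spanned by the characters $\chi$ of the $T$-semi-invariant units $f$ on $C_w\cap O_v$. An element $\psi\in\bfr$ acts on $\Oc_{\overline{C_w}}$ by a derivation which preserves the ideal of each component of $\overline{C_w}\setminus C_w$. Therefore $\psi(f)/f$ has no pole in codimension one on the normal variety $\overline{C_w}\cap O_v$, and
\[
h(y,\psi)=(\psi(f)/f)(y)
\]
is a regular function on $(\overline{C_w}\cap O_v)\times\bfr$. It vanishes when $(B,y,\psi)\in V_{P,w}$, because the vector field $\psi$ then vanishes at $y$. By $G$-equivariance, the fibre of $X_{P,w}$ above $B\in\Bc$ is reduced, and such points are dense in it. So $h$ vanishes on the scheme $F$. Its restriction to $\{vP\}\times\tf$ is $\chi$, whence $\chi\in I'$.
\end{proof}

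\subsection{The trianguline variety}\label{ssecTri}

Let $K$ be a finite extension of $\mathbb Q_p$, and let $L$ be a sufficiently large finite extension of $\mathbb Q_p$ with residue field $k_L$. Let $\bar r\colon\mathrm{Gal}(\overline K/K)\to\GL_n(k_L)$ be a continuous representation, and put $G=\prod_{\tau\colon K\hookrightarrow L}\GL_{n/L}$.

Let $x=(r,\underline\delta)$ be an $L$-point of $\Xtri$ such that $r$ is de Rham and $\underline\delta$ is generic. Generic means that, for $i\ne j$, neither $\delta_i\delta_j^{-1}$ nor $\delta_i\delta_j^{-1}|\cdot|_K$ is a $\mathbb Q_p$-algebraic character. Generic crystalline points satisfy these conditions.

The module $D_{\mathrm{dR}}(r)$ carries the flag induced by the triangulation attached to $x$, and the Hodge filtration. Let $P$ be the standard parabolic subgroup giving the type of the Hodge filtration, and let $v\in W^P$ be the relative position of the two filtrations. Let $w\in W^P$ satisfy
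\[
\mathrm{wt}_\tau(\delta_{w_\tau(1)})\le\dots\le\mathrm{wt}_\tau(\delta_{w_\tau(n)})\quad\text{for all }\tau .
\]
The two filtrations and Fontaine's nilpotent operator define a point $x_{\mathrm{pdR}}$ of $X_{P,w}$. The operator is zero because $r$ is de Rham. We use the local model theorem, proved in \cite[\S3.7]{BHS} for $P=B$ and in \cite[Theorem 1.4]{Wu} in general: \emph{the completion of $\Xtri$ at $x$ and the completion of $X_{P,w}$ at $x_{\mathrm{pdR}}$ are isomorphic up to formally smooth morphisms.}

\begin{thm}\label{thmTri}
With this notation,
\[
\dim T_{\Xtri,x}=\dim\Xtri+\dim T_{\overline{BwP/P},\,vP}-\ell(v)-\sum_\tau e^{P_\tau}_{v_\tau,w_\tau},
\]
and $e^{P_\tau}_{v_\tau,w_\tau}$ is the rank of the forms \eqref{eqTight} for $(P_\tau,v_\tau,w_\tau)$.
\end{thm}

\begin{proof}
Formally smooth morphisms preserve the difference between embedding dimension and dimension, and $\Xtri$ is equidimensional. The variety $X_{P,w}$ is the product of the $X_{P_\tau,w_\tau}$. Apply Theorems \ref{thmTangent} and \ref{thmGLn} to each factor.
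\end{proof}

\begin{cor}
Assume $P=B$. Then $\Xtri$ is smooth at $x$ if and only if $\overline{BwB/B}$ is smooth at $vB$ and $d_{wv^{-1}}=\ell(w)-\ell(v)$. In particular $x$ is singular whenever $(v,w)$ is bad.
\end{cor}

\begin{proof}
The excess of $\dim T_{\Xtri,x}$ over $\dim\Xtri$ is
\[
\big(\dim T_{\overline{C_w},vB}-\ell(w)\big)+\big(\ell(w)-\ell(v)-e_{v,w}\big),
\]
and both terms are $\ge0$. By \eqref{eqIneq}, the second term vanishes if $d_{wv^{-1}}=\ell(w)-\ell(v)$. Conversely, suppose that it vanishes. By \eqref{eqIneq}, every chain $\gamma$ then consists of $\ell(w)-\ell(v)$ linearly independent roots. A product of reflections in independent roots fixes only the intersection of their kernels. So $\tf^{wv^{-1}}=\tf^\gamma$, the pair is good, and $d_{wv^{-1}}=\ell(w)-\ell(v)$.
\end{proof}

\section{Bad pairs when $G=\GL_n$}\label{secBad}

Let $G=\GL_n$ and $P=B$. The bound of \cite{BHS} on the tangent space exceeds the true value by $e_{v,w}-d_{wv^{-1}}$. We first find the $w$ for which this difference is always zero.

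\begin{prop}
Let $w\in\mathcal S_n$. Then $e_{v,w}=d_{wv^{-1}}$ for all $v\preceq w$ if and only if $w$ avoids $[4231]$, $[42513]$, $[35142]$ and $[351624]$.
\end{prop}

\begin{proof}
If $w$ avoids these patterns, all pairs $(v,w)$ are good by \cite[Theorem 2.4.10]{M}, and we conclude by \eqref{eqIneq}. For the converse, each row below gives a tight pair $(a,b)$ whose form \eqref{eqTight} does not vanish on $\tf^{wv^{-1}}$.
\[
\begin{array}{c|c|c|c|c}
w&v&\text{orbits of }wv^{-1}&(a,b)&\text{form}\\\hline
4231&1324&\{1,4\},\{2,3\}&(2,2)&t_2-t_1\\
42513&13245&\{1,4\},\{2,3,5\}&(2,2)&t_2-t_1\\
35142&12435&\{1,3,4\},\{2,5\}&(3,3)&t_3-t_2\\
351624&124356&\{1,3,4,6\},\{2,5\}&(3,3)&t_3-t_2
\end{array}
\]
If $w$ contains a pattern from the first column, define $v$ by rearranging those entries according to the second column. The other entries contribute equally to $v[a]\cap[b]$ and to $w[a]\cap[b]$. So $v\preceq w$, and the $a$-th position and $b$-th smallest value of the pattern form a tight pair. Its form is $t_i-t_j$ with $i$ and $j$ in different orbits of $wv^{-1}$. Hence $e_{v,w}>d_{wv^{-1}}$.
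\end{proof}

Block sums of the first row give $e_{v,w}-d_{wv^{-1}}\ge\lfloor n/4\rfloor$, so the difference is unbounded. The next family shows that it can also vanish for bad pairs.

\begin{prop}\label{propFamily}
Let $h\ge1$, $n=2h+2$ and $\sigma\in\mathcal S_h\subset\mathcal S_n$. Let $s$ be the transposition $(h+1,h+2)$, and put $w=w_0s$ and $v=\sigma s$. Then $\tf^{wv^{-1}}$ has coordinates $z_0$ and $z_o$, with $o$ running over the orbits of $\sigma$ in $[h]$, in which $Z_{v,w}$ is the hypersurface
\[
\prod_o(z_o-z_0)^{|o|}=0 .
\]
\end{prop}

\begin{proof}
The tableau criterion gives $v\preceq w$. The conditions \eqref{eqDivides} with $b=n$ say that $t_{w(j)}=t_{v(j)}$ for all $j$, so they define $\tf^{wv^{-1}}$. Here they read $t_j=t_{n+1-j}$ for all $j$, and $t_j=t_{\sigma(j)}$ for $j\le h$. Take $z_0=t_{h+1}$, and $z_o=t_j$ for $j\in o$.

For $(a,b)=(h+1,h+1)$ we have $w[a]\cap[b]=\{h+1\}$ and $v[a]\cap[b]=[h]$. This gives the stated equation.

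For any other $(a,b)$, either $w[a]\cap[b]=\emptyset$ or $w[a]\cup[b]=[n]$. In the first case \eqref{eqDivides} is empty. In the second case, put $H=[n]\setminus[b]$. On $\tf^{wv^{-1}}$ we have $p_{w[a]\cap[b]}\,p_H=p_{w[a]}=p_{v[a]}$, and this divides $p_{v[a]\cap[b]}\,p_H$. Cancelling the monic polynomial $p_H$ shows that \eqref{eqDivides} already holds on $\tf^{wv^{-1}}$.
\end{proof}

\begin{rem}
All the pairs of Proposition \ref{propFamily} are bad. For $h\ge2$ they satisfy $e_{v,w}=d_{wv^{-1}}$, so the bound of \cite{BHS} is attained although \eqref{eqConj} fails.

If $\sigma=1$, then $X_w\cap V_v$ has $h$ irreducible components. For $h=2$ this is the pair $w=(16)(25)$, $v=(34)$, which is left undecided in \cite[\S5.3]{M}.

If $\sigma$ is an $h$-cycle, then $X_w\cap V_v$ is irreducible of multiplicity $h$. For $h\ge2$, computing with the reduced intersection would give a tangent space that is too small by one dimension.
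\end{rem}

\begin{thebibliography}{99}

\bibitem{BLM} R.~Bezrukavnikov, I.~Losev and X.~Ma, \emph{On the elliptic Hall category}, arXiv:2610.33992.

\bibitem{BR} R.~Bezrukavnikov and S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 535--599.

\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497; \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. \textbf{24} (1976), 667--674.

\bibitem{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES \textbf{130} (2019), 299--412.

\bibitem{Br} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

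\bibitem{CKP} J.~Carrell, K.~Kaveh and V.~Puppe, \emph{Vector fields, torus actions and equivariant cohomology}, Pacific J. Math. \textbf{232} (2007), 61--76.

\bibitem{CL} J.~Carrell and D.~Lieberman, \emph{Vector fields and Chern numbers}, Math. Ann. \textbf{225} (1977), 263--273.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{HR} T.~Hausel and K.~Rychlewicz, \emph{Spectrum of equivariant cohomology as a fixed point scheme}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), article 1.

\bibitem{KL} G.~Kempf and D.~Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. \textbf{132} (1974), 153--162.

\bibitem{M2} S.~Mowlavi, \emph{Tangent spaces on the trianguline variety at companion points}, arXiv:2303.05472.

\bibitem{M} S.~Mowlavi, \emph{The trianguline variety, tangent spaces and the Grothendieck-Springer resolution}, arXiv:2303.06022.

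\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2) \textbf{152} (2000), 1--43.

\bibitem{Wu} Z.~Wu, \emph{Local models for the trianguline variety and partially classical families}, arXiv:2103.03823.

\end{thebibliography}

\end{document}
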